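\documentclass[aps,prl,twocolumn,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Pf}{P_\text{f}}
\newcommand{\Pb}{P_\text{b}}
\newcommand{\Tf}{T_\text{f}}
\newcommand{\Tb}{T_\text{b}}

\begin{document}

\title{Threshold-free passive optical isolation with near-unity transmission based on self-pumped atoms in an asymmetric cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passive optical diodes that work with a few photons have so far needed a minimum input power and have lost much of the forward signal. We show theoretically that neither limitation is necessary. Spin-$1/2$ atoms are coupled to an asymmetric cavity, and the backward light rejected by the cavity is returned to the atoms from the side, so that light from either port pumps the spins the same way. No magnetic field, auxiliary laser or state preparation is used. From the full master equation we prove that forward light has the transmission of the empty cavity at every power, and that weak backward light is blocked whatever the power and phase of the forward light. Without spin relaxation the working window extends down to zero power. Two atoms suffice for a diode efficiency arbitrarily close to 1, compared with $2/3$ for two two-level atoms in a waveguide. With 40 atoms and the cavity QED rates of an experiment that reached 18\% transmission and 30 dB blocking, our weak-field bounds give 78\% and more than 33 dB.
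\end{abstract}

\maketitle

Optical nonreciprocity (ONR) protects sources from reflected light and gives a photonic circuit a direction \cite{Caloz,Jalas}. A nonlinear element in an asymmetric structure provides ONR without any external bias, but such diodes usually have three drawbacks. They work only above a threshold power. With a single resonance, a working window that spans a power ratio $R$ limits the transmission to $4R/(1+R)^2$ \cite{Sounas18}. Finally, a diode opened by a forward signal is also open to weak backward light, which is known as dynamic reciprocity \cite{Shi}. For classical fields, coupled resonances and active feedback relax the second drawback \cite{SounasNE,Tang}, and direction-dependent nonlinearities avoid the third \cite{DelBino,Kerr}.

At the level of a few photons, spin-polarized atoms make good isolators when an external laser prepares or maintains the spins \cite{Sayrin,Scheucher,Polariton,Hu}. Without such a bias, Yang \emph{et al.} \cite{Yang} used the saturation of up to about 15 atoms in an asymmetric cavity. They measured 18\% transmission and a blocking ratio of up to 30 dB, and a typical window ran from 20 to 140 pW. Impedance matching would raise their transmission to 78\%, but the forward and backward curves would then be only 1.1 dB apart in power. Two two-level atoms in a waveguide offer a wider window \cite{Dai}. Their maximum diode efficiency was found to be $2/3$ \cite{Muller}, and 0.27 has been measured \cite{Hamann}. Higher contrasts have been measured with far more light. A recent superconducting diode gives 53 dB at 4.6 dB loss while storing more than $10^7$ photons \cite{MacKay}. Closest to our scheme, Wang \emph{et al.} \cite{Wang} let the signal itself pump a vapor into a transparent spin state and obtained 63.4 dB at about 1 dB loss. In their cell the stronger beam decides which direction is open. An asymmetric cavity fixed that direction for single inputs between 0.4 and 8 mW.

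In this Letter we describe a passive few-atom device that avoids all three drawbacks, and we prove bounds on its performance without a semiclassical approximation. We take the asymmetric, strongly coupled cavity from Ref.~\cite{Yang} and the pumping of spins by the forward signal from Ref.~\cite{Wang}. The new element is a reciprocal optical path through which the \emph{rejected backward light} pumps the spins in the same direction as the forward light. The open direction is then set by a ratio of pumping probabilities per photon, which does not depend on power. The path adds no forward loss.

The cavity has two degenerate modes $c_\pm$, polarized $\sigma^\pm$ about its axis. Their field decay rate is $\kappa=\kappa_1+\kappa_2+\kappa_\text{loss}$, where $\kappa_{1,2}>0$ belong to the mirrors M$_{1,2}$. We assume $\kappa_2<\kappa/2$. A quarter-wave plate and a polarizing beam splitter stand outside each mirror. Forward light of amplitude $\alpha$ enters port $a$, drives $c_+$ through M$_1$, and leaves at port $b$. Backward light of amplitude $\beta$ enters port $b$, drives $c_-$ through M$_2$, and leaves at port $a$. The photon fluxes are $\Pf=|\alpha|^2$ and $\Pb=|\beta|^2$. Light reflected by the cavity leaves through the spare port of the beam splitter. At M$_1$ this light is discarded.

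The cavity holds $N\ge2$ atoms with a $1/2\to1/2$ transition, as in $^{171}$Yb. All fields are resonant. The ground states are $|\up\rangle$ and $|\dn\rangle$, and the excited states $|e_\pm\rangle$ decay at the rate $2\gamma$. One third of these decays flip the spin. The modes $c_+$ and $c_-$ couple with strength $g$ to $s_{j+}=|\dn\rangle\langle e_+|_j$ and $s_{j-}=|\up\rangle\langle e_-|_j$, respectively.

The backward light reflected at M$_2$ is divided equally among $N$ side channels. Channel $j$ illuminates atom $j$ with $\sigma^+$ light, for example through two crossed, linearly polarized beams in quadrature. Its path length supplies the phase $v_j=e^{2\pi ij/N}$. Let $\eta\in(0,2/3]$ be the fraction of the atomic decay that is mode matched to this channel, including any loss in the link. By reciprocity the same channels carry $\sigma^-$ fluorescence back to M$_2$, and we keep this return path. Cascaded-systems theory \cite{Gardiner,Carmichael} gives the master equation written out in the Supplementary Material (SM). Up to noise terms of zero mean, it implies
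\begin{equation}\label{eom}
\begin{aligned}
\dot c_-&=-\kappa c_--ig\textstyle\sum_js_{j-}+\sqrt{2\kappa_2}\,\beta,\\
\dot s_{j-}&=-\gamma s_{j-}-igZ_{j-}c_-,\\
\dot c_+&=-\kappa c_+-\textstyle\sum_j(igs_{j+}+\lambda v_js_{j-})+\sqrt{2\kappa_1}\,\alpha,\\
\dot s_{j+}&=-\gamma s_{j+}+Z_{j+}[-igc_++v_j(h\beta-\lambda c_-)],
\end{aligned}
\end{equation}
where $Z_{j\pm}=[s_{j\pm},s_{j\pm}^\dagger]$, $h=\sqrt{2\eta\gamma/N}$ and $\lambda=\sqrt{2\kappa_2}\,h$. We use the abbreviations
\begin{equation}
\begin{gathered}
x=\frac{g^2}{\kappa\gamma},\qquad \mu_{1,2}=\frac{2\kappa_{1,2}}{\kappa},\qquad T_0=\mu_1\mu_2,\\
A_k=\frac{xk}{(1+xk)^2},\qquad r_k=1-\frac{\mu_2}{1+xk}.
\end{gathered}
\end{equation}
Here $T_0$ is the transmission of the empty cavity, and the collective cooperativity is $C=Nx/2$.

The mechanism is as follows. When $k$ atoms are in $|\up\rangle$, weak backward light has transmission $T_0/(1+xk)^2$ and reflection amplitude $r_k$. Little of it enters the cavity, so it turns a spin down only with probability $2\mu_2A_k/3\sim1/(xk)$ per photon. The reflected light turns a spin up with a probability of order $\eta r_k^2$, which strong coupling does not suppress. The phases $v_j$ are essential here. With equal phases, the mode $c_+$ would build up and cancel the side field at the atoms \cite{Alsing,Zippilli}. A cavity field can cancel only the uniform part of the side field, and so forward light cannot switch the pumping off either. The asymmetry gives $r_0>0$, which starts the process even when all spins are down.

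We now state three results, which are proved in the SM. Let $\Tf$ be the flux leaving port $b$ divided by $\Pf$, and let $\Tb$ be the total flux leaving port $a$ divided by $\Pb$. The results hold for every stationary state, so no initial spin state has to be prepared. Spin relaxation is added later.

\emph{(i) Forward light.} For $\beta=0$ and any $\alpha\ne0$ the stationary state is unique. All spins are up, the output is a coherent state, and
\begin{equation}\label{fwd}
\Tf=T_0=4\kappa_1\kappa_2/\kappa^2 .
\end{equation}

\emph{(ii) Backward light.} With $m=N-k$, define
\begin{equation}\label{w}
\begin{aligned}
\varphi_k&=\frac1N\left[m-\frac{\sin^2(\pi m/N)}{m\sin^2(\pi/N)}\right],\\
w_k&=\frac{\mu_2x(k+1)}{2\eta\,(r_0+xk)^2\varphi_k}\qquad(k\le N-2).
\end{aligned}
\end{equation}
Set $B_0=1$ and $B_{k+1}=1+w_kB_k$. Then for each $\ell=1,\dots,N-1$ and every $\alpha$, including $\alpha=0$,
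\begin{equation}\label{bwd}
\Tb\le\frac{T_0B_\ell}{(1+x\ell)^2}+O(\Pb^{1/8}).
\end{equation}
The remainder is uniform in $\alpha$. For $\alpha=0$ it is $O(\Pb^{1/2})$.

\emph{(iii) Both beams together.} Define
\begin{equation}\label{u}
\begin{aligned}
\xi&=\max\left\{0,\sqrt{\mu_1\Pf/\Pb}-\sqrt{2\eta/(xN)}\right\}^2,\\
u_k&=\frac{\mu_2A_{k+1}}{\xi A_{N-k}+2\eta r_k^2\varphi_k}.
\end{aligned}
\end{equation}
Suppose $\xi>0$, and set $D_0=1$ and $D_{k+1}=1+u_kD_k$. In the weak-field limit at fixed $\Pb/\Pf$, and for any relative phase,
\begin{equation}\label{both}
\Tf\ge T_0/D_N .
\end{equation}

Results (i) and (ii) determine the working window. For any blocking ratio $T_0/\Tb$ below $(1+x\ell)^2/B_\ell$, there is a flux $P_\text{u}>0$ such that this ratio is exceeded throughout $0<\Pb<P_\text{u}$. The window has no lower edge, and its width is not paid for by transmission. Since $P_\text{u}$ does not depend on $\alpha$, a forward signal never opens the device to weak backward light. There is no conflict with Lorentz reciprocity, because optical pumping remains nonlinear at arbitrarily low power and merely takes longer.

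Both the transmission and the blocking ratio can approach their ideal values. For $N=2$ and $\kappa_\text{loss}=0$, Eqs.~(\ref{fwd}) and (\ref{bwd}) give, for weak fields sent from one side at a time,
\begin{equation}\label{two}
\Tf=1-r_0^2,\qquad \frac{\Tb}{\Tf}\le\frac1{x^2}+\frac1{2\eta r_0^2x}.
\end{equation}
If we choose $r_0^2=x^{-1/2}$, the diode efficiency $\Tf(\Tf-\Tb)/(\Tf+\Tb)$ of Refs.~\cite{Dai,Muller} is $1-O(x^{-1/2})$. Two atoms with a ground-state spin can therefore exceed the value $2/3$ and come arbitrarily close to 1.

Alternatively, one can add atoms while keeping $x$, $\eta$ and the mirrors fixed. As $N\to\infty$, the weak-field values obey
\begin{equation}\label{largeN}
\begin{aligned}
T_0/\Tb&=[1+o(1)]\,(1+2C)^2,\\
\frac{\Tf}{T_0}&\ge1-[1+o(1)]\frac{\kappa_2\Pb}{\kappa_1\Pf}\frac{(1+x)^2}{x^2N}.
\end{aligned}
\end{equation}
The first line is the ideal blocking ratio of Ref.~\cite{Yang}, now reached without a threshold and for any $T_0<1$. The second line shows that, at any fixed power ratio, the forward loss caused by the backward beam vanishes.

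For a benchmark we take the rates of Ref.~\cite{Yang}, $(g,\kappa,\gamma,\kappa_\text{loss})=2\pi\times(5.5,3.7,2.6,0.4)$ MHz, and the impedance-matched mirrors suggested there, $(\kappa_1,\kappa_2)=2\pi\times(1.85,1.45)$ MHz. For $N=40$ and $\eta=0.05$, the transmission is 78\% and the weak-field blocking ratio exceeds 33 dB. With equal powers entering both ports, the transmission stays above 74\% and the same blocking bound holds.

Spin relaxation restores a lower edge to the window, but this edge is set by the spin-flip rate $\Gamma$ instead of the optical rate $\gamma$. To leading order in the flux, the values 78\% and 33 dB still hold at a flux of $10^5\,\Gamma$. For $\Gamma=1\ \text{s}^{-1}$ this corresponds to 0.004 intracavity photons. The lower edge of the 20--140 pW window of Ref.~\cite{Yang} corresponds to about $9\times10^7$ photons per second and 4.1 intracavity photons.

Time-reversal symmetry sets a limit on further improvement. Consider any time-reversal-symmetric device that scatters photons one at a time from a degenerate ground manifold and has stationary transmission $\Tf$. We show in the SM that it has an initial state from which it leaks on average at least
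\begin{equation}\label{leak}
\frac{\Tf^3}{3(1-\Tf)}
\end{equation}
backward photons. Hence $\Tf=1$ is incompatible with blocking from every initial state, and the range $\Tf<1$ obtained above cannot be enlarged. In our device with all spins down, each backward photon flips a spin with probability $4\eta r_0^2/3$. For a lossless cavity, a mean of $3\Tf/[4\eta(1-\Tf)]$ photons therefore leak before the first flip, which is the same divergence as in Eq.~(\ref{leak}). The state left behind by forward light blocks at once.

In conclusion, recycling the rejected light turns atoms in an asymmetric cavity into a passive isolator with the transmission of the empty cavity and no saturation threshold. It blocks weak backward light with or without a forward signal. These are theoretical results. They assume pure circular polarizations, no birefringence or stray magnetic field, and equally coupled atoms at rest. The benchmark borrows only the rates of Ref.~\cite{Yang}, and it uses more atoms and a different transition. We have proved that the upper edge $P_\text{u}$ is positive but have not evaluated it. Determining $P_\text{u}$ and the tolerance to polarization errors are the next steps toward an experiment.

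\begin{thebibliography}{99}
\bibitem{Caloz} C. Caloz \emph{et al.}, Phys. Rev. Applied \textbf{10}, 047001 (2018).
\bibitem{Jalas} D. Jalas \emph{et al.}, Nat. Photonics \textbf{7}, 579 (2013).
\bibitem{Sounas18} D. L. Sounas and A. Al\`u, Phys. Rev. B \textbf{97}, 115431 (2018).
\bibitem{Shi} Y. Shi, Z. Yu, and S. Fan, Nat. Photonics \textbf{9}, 388 (2015).
\bibitem{SounasNE} D. L. Sounas, J. Soric, and A. Al\`u, Nat. Electron. \textbf{1}, 113 (2018).
\bibitem{Tang} L. Tang \emph{et al.}, Photonics Res. \textbf{9}, 1218 (2021).
\bibitem{DelBino} L. Del Bino \emph{et al.}, Optica \textbf{5}, 279 (2018).
\bibitem{Kerr} \emph{Kerr-type nonlinear optical isolators bypassing dynamic reciprocity}, arXiv:2010.08783.
\bibitem{Sayrin} C. Sayrin \emph{et al.}, Phys. Rev. X \textbf{5}, 041036 (2015).
\bibitem{Scheucher} M. Scheucher \emph{et al.}, Science \textbf{354}, 1577 (2016).
\bibitem{Polariton} P. Yang \emph{et al.}, arXiv:1911.10300.
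\bibitem{Hu} X.-X. Hu \emph{et al.}, Nat. Commun. \textbf{12}, 2389 (2021).
\bibitem{Yang} P. Yang \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 233604 (2019); arXiv:1906.00123.
\bibitem{Dai} J. Dai, A. Roulet, H. N. Le, and V. Scarani, arXiv:1510.04494.
\bibitem{Muller} C. M\"uller, J. Combes, A. Rosario Hamann, A. Fedorov, and T. M. Stace, arXiv:1708.03450.
\bibitem{Hamann} A. Rosario Hamann \emph{et al.}, Phys. Rev. Lett. \textbf{121}, 123601 (2018).
\bibitem{MacKay} B. MacKay, A. Mohamed, A. Al\`u, and S. Barzanjeh, arXiv:2611.10915.
\bibitem{Wang} Z.-B. Wang \emph{et al.}, \emph{Self-induced optical non-reciprocity}, arXiv:2210.07038.
\bibitem{Gardiner} C. W. Gardiner, Phys. Rev. Lett. \textbf{70}, 2269 (1993).
\bibitem{Carmichael} H. J. Carmichael, Phys. Rev. Lett. \textbf{70}, 2273 (1993).
\bibitem{Alsing} P. M. Alsing, D. A. Cardimona, and H. J. Carmichael, Phys. Rev. A \textbf{45}, 1793 (1992).
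\bibitem{Zippilli} S. Zippilli, G. Morigi, and H. Ritsch, Phys. Rev. Lett. \textbf{93}, 123002 (2004).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplementary Material}\end{center}

Averages refer to an arbitrary stationary state with finite photon-number moments. In order estimates we use units with $\kappa=1$. The implied constants depend on the device, but not on $\alpha$, $\beta$ or the stationary state.

\section*{S1. Master equation and exact identities}

The master equation is $\dot\rho=-i[H,\rho]+\sum_L(L\rho L^\dagger-\frac12\{L^\dagger L,\rho\})$, with
\begin{equation}
H=g\sum_{j,\pm}s_{j\pm}^\dagger c_\pm-\frac{i\lambda}{2}\sum_jv_j\big(s_{j+}^\dagger c_-+c_+^\dagger s_{j-}\big)
+i\Big(\sqrt{2\kappa_1}\,\alpha c_+^\dagger+\sqrt{2\kappa_2}\,\beta c_-^\dagger+h\beta\sum_jv_js_{j+}^\dagger\Big)+\text{H.c.}
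\end{equation}
The jump operators are
\begin{gather}
\sqrt{2\kappa_2/N}\,c_-+\sqrt{2\eta\gamma}\,v_j^*s_{j+},\qquad
\sqrt{2\eta\gamma}\,v_js_{j-}+\sqrt{2\kappa_2/N}\,c_+,\label{casc}\\
\sqrt{2(\kappa_1+\kappa_\text{loss})}\,c_\pm,\qquad
\sqrt{2\gamma(2/3-\eta)}\,s_{j\pm},\qquad
F_j=\sqrt{2\gamma/3}\,\big(|\up\rangle\langle e_+|-|\dn\rangle\langle e_-|\big)_j .
\end{gather}
The operators (\ref{casc}) describe the two directions of the side channels, with the upstream system written first. The $F_j$ describe the spin-flipping $\pi$ decay. Up to a sign and vacuum noise, the outputs are $a_\text{out}=\sqrt{2\kappa_1}\,c_-$ and $b_\text{out}=\sqrt{2\kappa_2}\,c_++h\sum_jv_js_{j-}$.

Let $z$ be the column vector formed from either the \emph{full set} $(c_\pm,s_{j\pm})$ or the \emph{backward set} $(c_-,s_{j-})$. For both choices Eq.~(\ref{eom}) has the closed form
\begin{equation}\label{form}
\dot z_i=Z_i(f-Mz)_i,\qquad Z_i=[z_i,z_i^\dagger],
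\end{equation}
with a numerical matrix $M$ and a drive vector $f$. Put $G=M+M^\dagger$ and $n=z^\dagger z$. We claim that $G$ is positive definite and that $\dot n=-z^\dagger Gz+f^\dagger z+z^\dagger f$.

For the full set, the undriven Hamiltonian conserves $n$, every jump lowers $n$ by one, and $\sum_LL^\dagger L=z^\dagger Gz$. The list of jump operators shows that $G\ge\min(2\kappa_1,2\gamma/3)$.

For the backward set, write an operator in (\ref{casc}) as $X+Y$, with $X$ upstream. Its dissipator contributes $-X^\dagger X-\frac12(X^\dagger Y+Y^\dagger X)$ to $\dot n$. The matching term $-\frac i2(Y^\dagger X-X^\dagger Y)$ of $H$ contributes $+\frac12(X^\dagger Y+Y^\dagger X)$. The cross terms cancel, and the claim follows with $G=\text{diag}(2\kappa,2\gamma,\dots,2\gamma)$.

In a stationary state we therefore have
\begin{equation}\label{energy}
\av{z^\dagger Gz}=2\,\text{Re}\,f^\dagger\av z\le2|f|\av n^{1/2},\qquad\text{and hence}\qquad\av n=O(|f|^2).
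\end{equation}

For $K\subseteq\{1,\dots,N\}$, let $\Pi_K$ project onto the states in which the atoms of $K$ occupy $\{\up,e_-\}$ and all others occupy $\{\dn,e_+\}$. It commutes with $H$, with every $z_i$, and with all jump operators except the $F_j$. Write
\[
\Pi_k=\sum_{|K|=k}\Pi_K,\qquad p_K=\av{\Pi_K},\qquad p_k=\av{\Pi_k},\qquad e_{j\pm}=s_{j\pm}^\dagger s_{j\pm},\qquad E_\pm=\sum_je_{j\pm}.
\]
The time derivative of $p_0+\dots+p_k$ is $(2\gamma/3)\av{\Pi_{k+1}E_--\Pi_kE_+}$. Thus
\begin{equation}\label{balance}
\av{\Pi_kE_+}=\av{\Pi_{k+1}E_-},\qquad k=0,\dots,N-1 .
\end{equation}
Summing over $k$ and applying Eq.~(\ref{energy}) to the backward set gives, for every $\alpha$,
\begin{equation}\label{small}
\av{E_+}=\av{E_-}=O(|\beta|^2),\qquad\av{c_-^\dagger c_-}=O(|\beta|^2).
\end{equation}

\section*{S2. Forward light of arbitrary power}

Let $c_0=\sqrt{2\kappa_1}\,\alpha/\kappa\ne0$ and $d=c_+-c_0$. Stationarity of $\av{d^\dagger d}$ gives
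\begin{equation}
\kappa\av{d^\dagger d}=-\text{Re}\sum_j\av{d^\dagger(igs_{j+}+\lambda v_js_{j-})}.
\end{equation}
By the Cauchy--Schwarz inequality and Eq.~(\ref{small}), $\av{d^\dagger d}=O(|\beta|^2)$. Now average the last line of Eq.~(\ref{eom}). Every term other than $-igc_0\av{Z_{j+}}$ is $O(|\beta|)$, so $\av{Z_{j+}}=O(|\beta/\alpha|)$. The probability that $j\notin K$ equals $\av{Z_{j+}}+2\av{e_{j+}}$. Summing over $j$ gives
\begin{equation}\label{strong}
1-p_N=O(|\beta/\alpha|+|\beta|^2).
\end{equation}

For $\beta=0$ all these error terms vanish. Every atom is then in $|\up\rangle$, the mode $c_-$ is empty, and $c_+$ is in the coherent state $|c_0\rangle$. Substitution confirms that this product state is stationary. Its output flux is $2\kappa_2|c_0|^2=T_0\Pf$, which proves result (i).

\section*{S3. Weak-field moments}

For a given $K$, call a component of $z$ \emph{active} if it is a cavity mode, an $s_{j-}$ with $j\in K$, or an $s_{j+}$ with $j\notin K$. The other components satisfy $\Pi_Kz_i=0$. Let $\bar z_K$ be the numerical vector that vanishes on the inactive components and solves $(M\bar z_K)_i=f_i$ on the active ones. It exists and is unique, because every principal submatrix of $M$ has a positive definite Hermitian part.

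\emph{Lemma.} Take either the full set with $\epsilon=|\alpha|+|\beta|$, or the backward set with $\epsilon=|\beta|$ and arbitrary $\alpha$. As $\epsilon\to0$,
\begin{equation}\label{lemma}
\av{\Pi_Kz_i^\dagger z_l}=p_K\,\bar z_{K,i}^{\,*}\,\bar z_{K,l}+O(\epsilon^3).
\end{equation}

\emph{Proof.} In both cases $\av n$ and $\av{E_\pm}$ are $O(\epsilon^2)$, by Eqs.~(\ref{energy}) and (\ref{small}). Hence for any $K'$,
\begin{equation}\label{cs}
|\av{\Pi_{K'}e_{j\pm}z_l}|\le\av{e_{j\pm}}^{1/2}\av{z_l^\dagger z_l}^{1/2}=O(\epsilon^2).
\end{equation}
The time derivative of $\Pi_Kz_i$ is $\Pi_KZ_i(f-Mz)_i$ plus spin-flip terms. Each atom $j$ on which $z_i$ does not act contributes the term $(2\gamma/3)(\Pi_{K'}-\Pi_K)(e_{j+}+e_{j-})z_i$, where $K'$ differs from $K$ in atom $j$. For a mode, $Z_i=1$. For an active transition, $\Pi_KZ_i=\Pi_K(1-2z_i^\dagger z_i)$. Stationarity and Eq.~(\ref{cs}) thus give $p_Kf_i-(M\av{\Pi_Kz})_i=O(\epsilon^2)$ for every active $i$. It follows that
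\begin{equation}\label{first}
\av{\Pi_Kz}=p_K\bar z_K+O(\epsilon^2).
\end{equation}
We have $\bar z_K=O(\epsilon)$ and $\bar z_K^\dagger G\bar z_K=2\,\text{Re}\,f^\dagger\bar z_K$. Inserting Eq.~(\ref{first}) into Eq.~(\ref{energy}) therefore gives $\av{z^\dagger Gz}=\sum_Kp_K\bar z_K^\dagger G\bar z_K+O(\epsilon^3)$. Expanding the square and using Eq.~(\ref{first}) again, we obtain
\begin{equation}
\sum_K\av{\Pi_K(z-\bar z_K)^\dagger G(z-\bar z_K)}=O(\epsilon^3).
\end{equation}
Each term is nonnegative and $G>0$, so all the moments $\av{\Pi_K(z-\bar z_K)_i^\dagger(z-\bar z_K)_l}$ are $O(\epsilon^3)$. Together with Eq.~(\ref{first}), this proves Eq.~(\ref{lemma}). $\square$

\section*{S4. Blocking and simultaneous illumination}

Fix $K$ with $|K|=k$, and let $S$ be its complement, of size $m=N-k$. The backward components of $\bar z_K$ are
\begin{equation}\label{minus}
\bar c_-=\frac{\sqrt{2\kappa_2}\,\beta}{\kappa(1+xk)},\qquad\bar s_{j-}=-\frac{ig}{\gamma}\bar c_-\quad(j\in K),\qquad\text{so that}\qquad\gamma\sum_{j\in K}|\bar s_{j-}|^2=\mu_2A_k\Pb .
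\end{equation}
The lemma for the backward set gives, uniformly in $\alpha$,
\begin{equation}\label{Tb}
\Tb=T_0\sum_{k=0}^Nq_k+O(|\beta|),\qquad q_k=\frac{p_k}{(1+xk)^2}.
\end{equation}

Now let $m\ge1$. For $j\in S$ we have $\gamma\bar s_{j+}=-ig\bar c_++hr_k\beta v_j$. Let $s_S$ and $v_S$ be the averages of $\bar s_{j+}$ and $v_j$ over $S$. The difference $\bar s_{j+}-s_S=hr_k\beta(v_j-v_S)/\gamma$ does not contain $\bar c_+$. Therefore
\begin{equation}\label{split}
\gamma\sum_{j\in S}|\bar s_{j+}|^2=\gamma m|s_S|^2+\frac{2\eta}{N}r_k^2\Pb\Big(m-\frac1m\Big|\sum_{j\in S}v_j\Big|^2\Big).
\end{equation}
The $m$ roots of unity with the largest projections on any given direction are consecutive. Hence $|\sum_{j\in S}v_j|\le\sin(\pi m/N)/\sin(\pi/N)$, and the second term of Eq.~(\ref{split}) is at least $2\eta r_k^2\varphi_k\Pb$. Note that $\varphi_k>0$ for $m\ge2$.

To bound the first term, we eliminate $\bar c_+$ and use $\sum_{j\in K}v_j=-mv_S$. This gives
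\begin{equation}
\gamma(1+xm)s_S=-i\sqrt{\gamma x\mu_1}\,\alpha+h\beta v_S\Big(r_k-\frac{\mu_2xm}{1+xk}\Big).
\end{equation}
Since $m|v_S|\le k$ and $\mu_2<1$, both $|v_S|r_k$ and $|v_S|\mu_2xm/(1+xk)$ lie in $[0,1]$. The last term thus has modulus at most $h|\beta|$. It follows that $\gamma m|s_S|^2\ge\xi A_m\Pb$ for any phases of $\alpha$ and $\beta$.

We insert these bounds and Eq.~(\ref{minus}) into the exact balance (\ref{balance}), using the lemma for the full set. The result is
\begin{equation}\label{key}
\big(\xi A_{N-k}+2\eta r_k^2\varphi_k\big)\,p_k\le\mu_2A_{k+1}\,p_{k+1}+O(\epsilon^3/\Pb),\qquad\epsilon=|\alpha|+|\beta| .
\end{equation}

\emph{Proof of (ii).} Suppose first that $|\alpha|\le|\beta|^{3/4}$. The error in Eq.~(\ref{key}) is then $O(|\beta|^{1/4})$, and it is $O(|\beta|)$ if $\alpha=0$. The following inequalities hold up to errors of that order. Dropping $\xi$ and using $r_k=(r_0+xk)/(1+xk)$ gives $q_k\le w_kq_{k+1}$ for $k\le N-2$. Induction gives $\sum_{k\le\ell}q_k\le B_\ell q_\ell$. Since $B_\ell\ge1$,
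\begin{equation}
\sum_{k=0}^Nq_k\le\frac{B_\ell\,p_\ell+\sum_{k>\ell}p_k}{(1+x\ell)^2}\le\frac{B_\ell}{(1+x\ell)^2}.
\end{equation}
If instead $|\alpha|>|\beta|^{3/4}$, Eq.~(\ref{strong}) gives $\sum_kq_k=(1+xN)^{-2}+O(|\beta|^{1/4})$, which obeys the same bound. In both cases Eq.~(\ref{Tb}) yields Eq.~(\ref{bwd}). $\square$

Equation (\ref{two}) is the case $\ell=1$. There $\varphi_0=1$ and $B_1=1+\mu_2x/(2\eta r_0^2)$, and a lossless cavity has $\mu_{1,2}=1\pm r_0$.

\emph{Proof of (iii).} At fixed $\Pb/\Pf$ the error in Eq.~(\ref{key}) is $O(|\beta|)$. In the limit, $p_k\le u_kp_{k+1}$, and induction gives $1=\sum_kp_k\le D_Np_N$. When all spins are up, $\sum_jv_j=0$ removes the return field, so the amplitude of $b_\text{out}$ is $\sqrt{T_0}\,\alpha$. By the lemma, this configuration alone contributes $p_NT_0\Pf$ to the flux at port $b$. The other contributions are nonnegative, so $\Tf\ge T_0/D_N$. $\square$

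\section*{S5. Dependence on the atom number}

Here the weak-field limit is taken first. Fix $\theta\in(0,1)$ and let $\ell=\lfloor(1-\theta)N\rfloor$. For $k\le\ell$ the fraction $y=m/N$ lies in $[\theta,1]$. On this interval $\varphi_k$ converges uniformly to the positive function $y-\sin^2(\pi y)/(\pi^2y)$. For large $N$ we therefore have $w_k\le W/(k+1)$, with $W$ independent of $N$ and $k$. The recursion then gives
\begin{equation}
B_k\le\sum_{i\ge0}\frac{W^i}{i!}=e^W\quad(k\le\ell),\qquad B_\ell\le1+\frac{We^W}{\ell}\to1 .
\end{equation}
By Eq.~(\ref{bwd}), $\limsup_N(1+xN)^2\Tb/T_0\le(1-\theta)^{-2}$, and $\theta$ is arbitrary. Equation (\ref{Tb}) also gives $\Tb\ge T_0/(1+xN)^2$. This proves the first line of Eq.~(\ref{largeN}).

For the second line, note that $u_k\le w_k$, so $D_k\le e^W$ for $k\le\ell$. The inequalities $A_{k+1}\le1/[x(k+1)]$ and $A_m\ge x/[m(1+x)^2]$ give
\begin{equation}
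u_k\le\frac{\mu_2(1+x)^2}{\xi x^2}\,\frac{N-k}{k+1},\qquad\text{where}\quad\xi\to\frac{\mu_1\Pf}{\Pb}.
\end{equation}
For small $\theta$ and large $N$, this is at most $1/2$ for all $k\ge\ell$. Hence $D_k\le\max(e^W,2)$ for every $k$. Since $u_{N-2}=O(1/N)$, we have $D_{N-1}=1+O(1/N)$. The relation $D_N=1+u_{N-1}D_{N-1}$ and Eq.~(\ref{both}) now give the stated bound.

\section*{S6. Benchmark values and spin relaxation}

The benchmark has $x=3.1445$, $\mu_1=1$, $\mu_2=T_0=0.7838$, $N=40$ and $\eta=0.05$. Substitution into Eq.~(\ref{w}) gives the following upper bounds.
\begin{center}
\begin{tabular}{c|cccccccccc}
$k$&0&1&2&3&4&5&6&7&8&9--19\\\hline
$w_k<$&\ 530\ &\ 4.5\ &\ 1.85\ &\ 1.16\ &\ 0.85\ &\ 0.68\ &\ 0.58\ &\ 0.51\ &\ 0.46\ &\ 0.43
\end{tabular}
\end{center}
Thus $B_9<406$ and $B_{20}<1/0.57+406\times0.43^{11}<1.8$. Since $(1+20x)^2>4080$, the blocking ratio exceeds 2260, or 33.5 dB.

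For $\Pf=\Pb$ we have $\xi>0.944$. If $k\ge20$, then $A_{k+1}\le A_{N-k}$, and so $u_k<0.84$. Starting from $D_{20}\le B_{20}$, this gives $D_{38}<6.25$. With $u_{38}<0.057$ and $u_{39}<0.036$ we obtain $D_{40}<1.05$ and $\Tf>0.74$.

Spin relaxation adds the jump operators $\sqrt\Gamma\,|\up\rangle\langle\dn|_j$ and $\sqrt\Gamma\,|\dn\rangle\langle\up|_j$. We take the weak-field limit with the ratio of $\Gamma$ to the flux held fixed, so that $\Gamma=O(\epsilon^2)$. The new operators commute with $n$ and change the equation for $\av{\Pi_Kz_i}$ only by $O(\epsilon^3)$. The lemma for the full set is therefore unchanged. The balance (\ref{balance}) becomes
\begin{equation}
\tfrac23\gamma\av{\Pi_kE_+}+\Gamma(N-k)p_k=\tfrac23\gamma\av{\Pi_{k+1}E_-}+\Gamma(k+1)p_{k+1}+O(\epsilon^4).
\end{equation}
We drop the second term on the left, which can only weaken the bounds.

For backward light alone, $w_k$ is then multiplied by $1+3\Gamma[1+x(k+1)]^2/(2\mu_2x\Pb)$. At $\Pb=10^5\,\Gamma$ this factor is below 1.025 for all $k\le19$. Hence $B_{20}<1.9$, and the blocking ratio still exceeds 33 dB.

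For forward light alone, the balance gives $\frac23\mu_1A_{N-k}\Pf\,p_k\le\Gamma(k+1)p_{k+1}$. Therefore
\begin{equation}
p_k\le\zeta\,\frac{(k+1)(N-k)}{N}\,p_{k+1},\qquad\zeta=\frac{3N\Gamma(1+x)^2}{2\mu_1x\Pf}.
\end{equation}
The coefficient equals $\zeta$ for $k=N-1$ and never exceeds $N\zeta$. If $N\zeta<1$, it follows that $1-p_N\le\zeta/(1-N\zeta)$. At $\Pf=10^5\,\Gamma$ we have $\zeta<0.0033$ and $1-p_N<0.004$, so $\Tf\ge p_NT_0>0.78$.

\section*{S7. The limit set by time reversal}

Consider a device with single-mode ports and a finite-dimensional degenerate ground space, on which time reversal acts as an antiunitary operator $\Theta$. Narrowband photons arrive one at a time, and the device returns to its ground space after each. Let $t$ be the operator applied to the ground space when a forward photon is transmitted. Time-reversal symmetry of the scattering matrix means that the corresponding backward operator is $\Theta t^\dagger\Theta^{-1}$.

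Let $\rho$ be stationary under forward photons, and put $\delta=1-\Tf=\text{Tr}[(1-t^\dagger t)\rho]$. Transmission is one of the possible outcomes of a scattering event, so stationarity implies $t\rho t^\dagger\le\rho$. Iteration gives $t^\nu\rho\,t^{\dagger\nu}\le\rho$ for all $\nu\ge0$. The probability $Q_\nu=\text{Tr}(t^\nu\rho\,t^{\dagger\nu})$ that $\nu$ successive forward photons pass therefore obeys
\begin{equation}
Q_\nu-Q_{\nu+1}=\text{Tr}\big[(1-t^\dagger t)\,t^\nu\rho\,t^{\dagger\nu}\big]\le\delta,\qquad\text{and so}\qquad Q_\nu\ge1-\nu\delta .
\end{equation}
Now start from $\Theta\rho\Theta^{-1}$ and send backward photons. The probability that the first $\nu$ of them all pass is
\begin{equation}
\text{Tr}(t^{\dagger\nu}\rho\,t^\nu)\ge\text{Tr}(t^{\dagger\nu}t^\nu\rho\,t^{\dagger\nu}t^\nu)=\text{Tr}\big[\rho\,(t^{\dagger\nu}t^\nu)^2\big]\ge Q_\nu^2 .
\end{equation}
The mean number of leaked photons is at least the sum of these probabilities over $\nu\ge1$. This sum is infinite if $\delta=0$. Otherwise it is at least
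\begin{equation}
\int_1^{1/\delta}(1-\nu\delta)^2\,d\nu=\frac{(1-\delta)^3}{3\delta},
\end{equation}
which is Eq.~(\ref{leak}). $\square$

\end{document}
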